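\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Sot}{\ensuremath{\mathrm{S}^1_2}}
\newcommand{\Stt}{\ensuremath{\mathrm{S}^2_2}}
\newcommand{\PETS}{\ensuremath{\mathbf{PETS}}}
\newcommand{\Ax}{\ensuremath{\mathrm{Ax}}}
\newcommand{\Cons}{\mathrm{Cons}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\suc}{\mathrm{s}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\lh}{\mathbf{l}}
\newcommand{\G}{\mathbf{g}}
\newcommand{\eval}[1]{\llbracket #1 \rrbracket}
\newcommand{\vp}{\overline{p}}
\newcommand{\vq}{\overline{q}}
\newcommand{\vs}{\overline{s}}
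\newcommand{\vt}{\overline{t}}
\newcommand{\vx}{\overline{x}}
\newcommand{\vX}{\overline{X}}
\newcommand{\vY}{\overline{Y}}
\newcommand{\vZ}{\overline{Z}}

\title[A short consistency proof for equational theories]
{A short consistency proof for equational theories with substitution
in Bounded Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Beckmann and Yamagata showed that \Sot{} proves the consistency of
  \PETS, equational reasoning from recursive definitions with
  substitution and without induction. We give a short proof of this
  theorem. Terms are evaluated to finite sets of numbers, and a
  derivation determines one increasing sequence of finite
  interpretations, in which each side of a derived equation is contained
  in the other side a bounded number of stages later. Induction is used
  for polynomial time predicates only.
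\end{abstract}

\maketitle


\section{Introduction}

It is not known whether Buss's theories
$\Sot\subseteq\Stt\subseteq\cdots$ of Bounded Arithmetic~\cite{Buss}
form a proper hierarchy. G\"odel's work suggests that a consistency
statement might separate them, and so one would like to know which proof
systems are provably consistent at the lowest level.

Induction free fragments of Cook's equational theory PV~\cite{Cook} lie
on both sides of this border. By Buss and Ignjatovi\'c~\cite{BI}, \Sot{}
does not prove the consistency of one such fragment, which has
inequalities, propositional connectives and additional axioms.
Beckmann~\cite{Beckmann} showed that \Sot{} does prove the consistency of
purely equational reasoning from recursive definitions, as long as there
is no substitution rule. Yamagata~\cite{Yamagata18} admitted substitution
at the price of working in \Stt. Beckmann and Yamagata~\cite{BY} then
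proved in \Sot{} the consistency of $\PETS(\Ax)$, the pure equational
theory with substitution over an arbitrary nice set \Ax{} of recursive
definitions.

Recently Yamagata~\cite{Yamagata26} has treated DAG-like derivations
without substitution, and tree-like propositional proofs with
substitution, by merging congruence classes under the control of a
lexicographic path order. That method requires the definitions to be
well-founded, so it does not cover all nice sets of axioms.

The aim of this paper is a short proof of the theorem of~\cite{BY}, for
all nice sets of axioms (Corollary~\ref{cor:main}). From~\cite{BY} we keep
the interpretation of function symbols by finite tables, called frames,
the observation that a frame can satisfy one direction of an axiom and be
enlarged to meet the other, and the change of assignment at a
substitution. The use of partial information about values goes back
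to~\cite{Beckmann}. We make two changes.

First, our values are arbitrary finite sets of numbers, as in Scott's
graph model~\cite{Scott}, in place of partially known strings. Any two
sets have a union, so every table defines a monotone function. The
compatibility relation and the consistent sets of~\cite{BY} are not
needed, and neither is the proof that updates preserve consistency.

Second, we do not update the frame while travelling through the
derivation. We update it at all axiom leaves at once, and repeat this, in
the manner of Kleene's iteration towards a least fixed
point~\cite{Kleene}. The resulting frames $F_0\subseteq
F_1\subseteq\cdots$ are computed in polynomial time before the soundness
proof begins. Soundness then says that if $t=u$ is derived from $m$ axiom
leaves, the value of $t$ at stage $k$ is contained in the value of $u$ at
stage $k+m$, and conversely. This statement does not quantify over frames
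or assignments. It replaces the variable normal form, the
$\kappa$-models, the update sequences and the instructions used
in~\cite{BY}.\footnote{We refer to the details of~\cite{BY} as they
appear in its arXiv version of March 2022.}

Sections~\ref{sec:BA} and~\ref{sec:EqTh} recall Bounded Arithmetic and
the theories $\PETS(\Ax)$. Section~\ref{sec:semantics} introduces the
evaluation of terms to sets. In Section~\ref{sec:frames} we construct the
frames of a derivation and examine the axioms, and in
Section~\ref{sec:soundness} we prove soundness and consistency.

\section{Bounded Arithmetic}\label{sec:BA}

We write $|x|$ for the binary length of $x$. Apart from the usual coding
of sequences and syntax, we need only the following standard facts.

\begin{theorem}[\cite{Buss}]\label{thm:buss}
  The polynomial time functions, introduced by composition and limited
  recursion on notation, are $\Sigma^{\mathrm b}_1$-definable in \Sot{},
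  and their defining equations are provable. Adding symbols for them
  gives a conservative extension, which proves
  \[
    A(0)\wedge(\forall x)(A(x)\to A(x+1))\ \to\ (\forall x)A(|x|)
  \]
  for every $\Sigma^{\mathrm b}_1$ formula $A$ of the extended language.
\end{theorem}

We work in this extension. Every induction below concerns a polynomial
time predicate with fixed parameters, and runs through the subterms of a
given term, the nodes of a given tree, or the numbers up to a length. It
is therefore an instance of Theorem~\ref{thm:buss}. Recursive definitions
are of the same kinds, and come with a polynomial bound on the length of
their results. Formally, such a recursion is cut off at the bound, and
the inductive proof of the bound shows that the cut-off is never used.

We use $\equiv$ for syntactic identity and $\vx$ for a list
$x_1,\dots,x_n$. Operations and inclusions apply to lists componentwise.

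\section{Equational Theories}\label{sec:EqTh}

\subsection{Terms}

Terms are built from variables and countably many function symbols.
Among these are the \emph{basic symbols}: the constant $\eps$ and the
unary symbols $\suc_0$ and $\suc_1$, which generate the binary strings.
All other function symbols are called \emph{defined}. We write $\var(t)$
for the set of variables of $t$, $\lh(t)$ for the number of occurrences
of symbols in $t$, and $t[\vs/\vx]$ for simultaneous substitution.

\subsection{Nice axiom systems}

\begin{definition}[Nice axioms \cite{Beckmann,BY}]\label{def:nice}
  A set \Ax{} of equations is \emph{nice} if the following hold.
  \begin{enumerate}
  \item For each $l=r$ in \Ax{} we have $\var(r)\subseteq\var(l)$, and
    $l$ is one of
    \[
      f(\vx),\qquad f(\eps,\vx),\qquad f(\suc_0(x),\vx),\qquad
      f(\suc_1(x),\vx),
    \]
    with $f$ a defined symbol and with pairwise distinct variables.
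  \item The left-hand sides of two different members of \Ax{} have no
    common substitution instance.
  \end{enumerate}
\end{definition}

We use the second condition in the following form:
\begin{equation}\label{eq:nice}
  \parbox{0.8\textwidth}{if $f(\vp)=r$ and $f(\vq)=r'$ are different
  axioms, then $p_1$ and $q_1$ begin with different basic symbols.}
\end{equation}
Indeed, in all other cases one left-hand side is an instance of the
other. Nothing is assumed about termination. For example, the single
axiom $c=\suc_0(c)$ is nice.

\subsection{Derivations}

\begin{definition}[Derivations]\label{def:derivations}
  A \emph{derivation} of $\PETS(\Ax)$ is a finite tree of equations in
  which each node follows from its children, its \emph{premises}, by one
  of these rules:
  \begin{description}
  \item[Axiom] $\vdash l=r$, for $l=r$ in \Ax;
  \item[Reflexivity] $\vdash t=t$;
  \item[Symmetry] $t=u\vdash u=t$;
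  \item[Transitivity] $t=s,\ s=u\vdash t=u$;
  \item[Compatibility] $t=u\vdash s[t/x]=s[u/x]$;
  \item[Substitution] $t=u\vdash t[\vs/\vx]=u[\vs/\vx]$.
  \end{description}
  Each node records its rule together with the data of the application,
  such as $\vs$ and $\vx$. The \emph{length} $\lh(\D)$ of a derivation
  $\D$ counts the symbols in all its equations and in these data.
\end{definition}

\begin{remark}
  In~\cite{BY}, Substitution replaces one variable at a time, and a leaf
  may be a substitution instance of an axiom. The former is a special
  case of our rule, and the latter is our Axiom rule followed by one
  Substitution. Splitting each such leaf into two nodes thus turns a
  derivation in the sense of~\cite{BY} into one of ours, provably
  in \Sot.
\end{remark}

\begin{definition}[Formal consistency]
  The sentence $\Cons(\PETS(\Ax))$ states that $\suc_0(\eps)=\suc_1(\eps)$
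  has no derivation in $\PETS(\Ax)$.
\end{definition}

As usual, an infinite \Ax{} is understood to be given by a polynomial
time predicate for which \Sot{} verifies Definition~\ref{def:nice}. We
shall use only that the finitely many axioms of a given derivation form a
nice set.

\section{Set Semantics}\label{sec:semantics}

\subsection{Values}

\begin{definition}[Values]
  A \emph{value} is a finite set $X$ of natural numbers, coded by
  $\sum_{n\in X}2^n$. Its \emph{gauge} $\G(X)$ is the binary length of
  this code. The basic symbols act on values by
  \[
    \eps=\{2\},\qquad
    \suc_i(X)=\{i\}\cup\{n+3\mid n\in X\}\quad(i=0,1).
  \]
\end{definition}

One may read $X\cap\{3n,3n+1,3n+2\}$ as the information that $X$ gives
about the symbol at depth $n$ of a string. This information may be
missing or contradictory, and we never have to exclude either case.

\begin{lemma}[\Sot]\label{lem:basic}
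  For basic symbols $c$ and $d$, we have $c(\vX)\subseteq d(\vY)$ if and
  only if $c\equiv d$ and $\vX\subseteq\vY$.
\end{lemma}

\begin{proof}
  The set $c(\vX)$ has exactly one element below $3$, which determines
  $c$. Its other elements are those of the argument, if there is one,
  shifted by $3$.
\end{proof}

\subsection{Evaluation}

\begin{definition}[Frames and evaluation]
  A \emph{frame} $F$ is any finite set of \emph{generators}
  $f\colon\vX\mapsto Y$, where $f$ is a defined symbol, $\vX$ is a list
  of values matching its arity, and $Y$ is a value. An \emph{assignment}
  $\rho$ is a finite map from variables to values, with
  $\rho(x)=\emptyset$ outside its domain. We write
  $\rho[\vx\mapsto\vX]$ for the result of resetting $\vx$ to $\vX$, and
  $\G(F)$ and $\G(\rho)$ for the largest gauge of a value in $F$ or
  $\rho$ (zero if there is none). Terms are evaluated by
  \begin{align*}
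    \eval{x}_{F,\rho}&=\rho(x),\\
    \eval{c(\vt)}_{F,\rho}&=c(\eval{\vt}_{F,\rho})
      &&\text{for basic $c$},\\
    \eval{f(\vt)}_{F,\rho}&=\bigcup\bigl\{Y\bigm|
      (f\colon\vX\mapsto Y)\in F,\ \vX\subseteq\eval{\vt}_{F,\rho}\bigr\}
      &&\text{for defined $f$}.
  \end{align*}
\end{definition}

\begin{lemma}[\Sot]\label{lem:eval}
  Evaluation is a polynomial time function with the following
  properties.
  \begin{enumerate}
  \item\label{it:size}
    $\G(\eval{t}_{F,\rho})\le\max\{\G(F),\G(\rho)\}+3\,\lh(t)$.
  \item\label{it:mono}
    If $F\subseteq F'$ and $\rho(x)\subseteq\rho'(x)$ for all
    $x\in\var(t)$, then $\eval{t}_{F,\rho}\subseteq\eval{t}_{F',\rho'}$.
  \item\label{it:subst}
    $\eval{t[\vs/\vx]}_{F,\rho}=\eval{t}_{F,\rho'}$ for
    $\rho'=\rho[\vx\mapsto\eval{\vs}_{F,\rho}]$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Each item is proved by induction on the subterms of $t$, with the other
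  data fixed. For~\eqref{it:size}, a basic symbol adds at most $3$ to the
  gauge, and a defined symbol returns a value of gauge at most $\G(F)$.
  This bounds all intermediate results, so evaluation takes polynomial
  time. For~\eqref{it:mono}, the basic symbols are monotone, and
  enlarging the frame or the arguments of a defined symbol can only add
  sets to the union. For~\eqref{it:subst}, the two sides agree on
  variables and obey the same recursion.
\end{proof}

\section{The Frames of a Derivation}\label{sec:frames}

\textbf{From now on we argue in \Sot, and fix a derivation $\D$ whose
axioms form a nice set.} Let $N=\lh(\D)$. The letters $a,b,b'$ denote
nodes of $\D$.

Given a frame, we obtain an assignment at each node by carrying out the
substitutions on the path from the root. (In~\cite{Yamagata26} the
substitutions along this path are composed syntactically.) The next frame
records what the axiom leaves say under these assignments.

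\begin{definition}[Stages]\label{def:stages}
  For $k\le N$ we define a frame $F_k$ and assignments $\rho^k_a$. We
  abbreviate $\eval{t}_{F_k,\rho^k_a}$ by $\eval{t}^k_a$.
  \begin{enumerate}
  \item $F_0$ is empty.
  \item At the root, $\rho^k_a$ is empty. If $b$ is a premise of $a$,
    then
    \[
      \rho^k_b=
      \begin{cases}
        \rho^k_a[\vx\mapsto\eval{\vs}^k_a]
          &\text{if the rule at $a$ is Substitution of $\vs$ for $\vx$,}\\
        \rho^k_a&\text{otherwise.}
      \end{cases}
    \]
  \item $F_{k+1}$ consists of $F_k$ and, for each axiom leaf $a$ with
    equation $f(\vp)=r$, the generator
    \[
      f\colon\ \eval{\vp}^k_a\ \mapsto\ \eval{r}^k_a .
    \]
  \end{enumerate}
\end{definition}

\begin{lemma}[\Sot]\label{lem:stages}
  The frames $F_k$ and assignments $\rho^k_a$, for $k\le N$, are computed
  from $\D$ in polynomial time. For $j\le k\le N$, every node $a$ and
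  every term $t$,
  \begin{equation}\label{eq:mono}
    \eval{t}^j_a\subseteq\eval{t}^k_a .
  \end{equation}
\end{lemma}

\begin{proof}
  Let $\lambda_a$ be the total length of the terms substituted on the
  path from the root to $a$. Induction along this path, using
  Lemma~\ref{lem:eval}\eqref{it:size}, gives
  $\G(\rho^k_a)\le\G(F_k)+3\lambda_a$. If $t$ occurs in the equation at
  $a$, then $\lambda_a+\lh(t)\le N$, and hence
  $\G(\eval{t}^k_a)\le\G(F_k)+3N$. The generators added at one stage
  contain at most $N$ values in total. By induction on $k$, the frame
  $F_k$ therefore lists at most $Nk$ values, each of at most $3Nk$ bits,
  and at most $Nk$ function symbols, all taken from $\D$. This is the
  required polynomial bound.

  For $j\le k$ we have $F_j\subseteq F_k$. Induction along the path to
  $a$, using Lemma~\ref{lem:eval}\eqref{it:mono}, gives
  $\rho^j_a(x)\subseteq\rho^k_a(x)$ for all $x$. One more application of
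  Lemma~\ref{lem:eval}\eqref{it:mono} gives~\eqref{eq:mono}.
\end{proof}

The next proposition is the only place where niceness is used.

\begin{proposition}[\Sot]\label{prop:axiom}
  Let $a$ be an axiom leaf with equation $l=r$, and let $k<N$. Then
  \[
    \eval{l}^k_a\ \subseteq\ \eval{r}^k_a\ \subseteq\ \eval{l}^{k+1}_a .
  \]
\end{proposition}

\begin{proof}
  Write $l\equiv f(\vp)$. The frame $F_{k+1}$ contains
  $f\colon\eval{\vp}^k_a\mapsto\eval{r}^k_a$, and
  $\eval{\vp}^k_a\subseteq\eval{\vp}^{k+1}_a$ by~\eqref{eq:mono}. This
  proves the second inclusion.

  For the first, consider a generator of $F_k$ that contributes to the
  union $\eval{f(\vp)}^k_a$. It has the form
  $f\colon\eval{\vq}^j_b\mapsto\eval{r'}^j_b$ for some $j<k$ and some
  axiom leaf $b$ with equation $f(\vq)=r'$, and it satisfies
  \begin{equation}\label{eq:match}
    \eval{\vq}^j_b\subseteq\eval{\vp}^k_a .
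  \end{equation}
  We must show that $\eval{r'}^j_b\subseteq\eval{r}^k_a$.

  By~\eqref{eq:match} and Lemma~\ref{lem:basic}, the first arguments of
  $f(\vq)$ and $f(\vp)$ cannot begin with different basic symbols. So
  by~\eqref{eq:nice} the two leaves carry the same axiom:
  $\vq\equiv\vp$ and $r'\equiv r$. Each variable $x$ of $r$ occurs in
  the list $\vp$ either as $x$ or as $\suc_i(x)$. Hence
  \eqref{eq:match} and Lemma~\ref{lem:basic} give
  $\rho^j_b(x)\subseteq\rho^k_a(x)$. Since $F_j\subseteq F_k$,
  Lemma~\ref{lem:eval}\eqref{it:mono} yields
  $\eval{r}^j_b\subseteq\eval{r}^k_a$.
\end{proof}

\begin{remark}
  The delay by one stage cannot be avoided. For the axiom $c=\suc_0(c)$,
  the successive values of $c$ are $\emptyset$, $\{0\}$, $\{0,3\}$,
  \dots, and no frame gives both sides the same value.
\end{remark}

\section{Soundness in \texorpdfstring{\Sot}{S12}}\label{sec:soundness}

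Let $m_a$ be the number of axiom leaves in the subderivation ending
at~$a$. As $\D$ is a tree, $m_a\le N$.

\begin{theorem}[\Sot]\label{thm:soundness}
  Let $a$ be a node of $\D$ with equation $t=u$. For all $k\le N-m_a$,
  \[
    \eval{t}^k_a\subseteq\eval{u}^{k+m_a}_a
    \qquad\text{and}\qquad
    \eval{u}^k_a\subseteq\eval{t}^{k+m_a}_a .
  \]
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:stages} the assertion, including its quantifier over
  $k$, is a polynomial time predicate of $\D$ and $a$. We list the nodes
  with premises before conclusions, and prove by induction on $i$ that
  it holds for the first $i$ nodes. There is one case for each rule
  at~$a$. Except in the case of Substitution, $a$ and its premises have
  the same assignment at every stage, and we drop the subscript.

  \smallskip\noindent\textbf{Axiom.}
  Here $m_a=1$. Proposition~\ref{prop:axiom} and~\eqref{eq:mono} give
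  $\eval{t}^k\subseteq\eval{u}^k\subseteq\eval{u}^{k+1}$ and
  $\eval{u}^k\subseteq\eval{t}^{k+1}$.

  \smallskip\noindent\textbf{Reflexivity and Symmetry.}
  For Reflexivity, $m_a=0$ and $t\equiv u$. For Symmetry, the two
  inclusions are those of the premise.

  \smallskip\noindent\textbf{Transitivity.}
  Let the premises $b$ and $b'$ carry $t=s$ and $s=u$. Then
  $m_a=m_b+m_{b'}$, and the induction hypothesis gives
  \[
    \eval{t}^k\subseteq\eval{s}^{k+m_b}\subseteq\eval{u}^{k+m_a}
    \qquad\text{and}\qquad
    \eval{u}^k\subseteq\eval{s}^{k+m_{b'}}\subseteq\eval{t}^{k+m_a}.
  \]

  \smallskip\noindent\textbf{Compatibility.}
  Let $t\equiv s[t'/x]$ and $u\equiv s[u'/x]$, with premise $t'=u'$, and
  put $k'=k+m_a$. The assignment $\rho^k[x\mapsto\eval{t'}^k]$ is
  pointwise contained in $\rho^{k'}[x\mapsto\eval{u'}^{k'}]$, at $x$ by
  the induction hypothesis and elsewhere by~\eqref{eq:mono}. By
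  Lemma~\ref{lem:eval}\eqref{it:mono} and~\eqref{it:subst},
  \[
    \eval{t}^k=\eval{s}_{F_k,\,\rho^k[x\mapsto\eval{t'}^k]}
    \ \subseteq\
    \eval{s}_{F_{k'},\,\rho^{k'}[x\mapsto\eval{u'}^{k'}]}=\eval{u}^{k'} .
  \]
  Exchanging $t'$ and $u'$ gives the other inclusion.

  \smallskip\noindent\textbf{Substitution.}
  Let $t\equiv t'[\vs/\vx]$ and $u\equiv u'[\vs/\vx]$, where the premise
  $b$ carries $t'=u'$. By the definition of $\rho^j_b$ and
  Lemma~\ref{lem:eval}\eqref{it:subst}, we have
  $\eval{t}^j_a=\eval{t'}^j_b$ and $\eval{u}^j_a=\eval{u'}^j_b$ for all
  $j\le N$. As $m_a=m_b$, the assertion for $a$ is the assertion for~$b$.
\end{proof}

\begin{remark}
  The soundness theorems of~\cite{BY} start from an arbitrary assignment
  and an arbitrary model of the axioms. This is possible here too,
  although consistency does not need it. Take any assignment $\rho$ at
  the root, and any frame $F_0$ such that
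  $\eval{l}_{F_0,\alpha}\subseteq\eval{r}_{F_0,\alpha}$ for all axioms
  $l=r$ and assignments $\alpha$. The bounds in Lemma~\ref{lem:stages}
  then also involve the sizes of $F_0$ and $\rho$. In
  Proposition~\ref{prop:axiom} the generators of $F_0$ form one more
  case: since $\vp$ contains no defined symbol, their contribution to
  $\eval{l}^k_a$ is
  $\eval{l}_{F_0,\rho^k_a}\subseteq\eval{r}_{F_0,\rho^k_a}
  \subseteq\eval{r}^k_a$. Nothing else changes, and for the final
  equation $t=u$ we obtain
  $\eval{t}_{F_0,\rho}\subseteq\eval{u}_{F_N,\rho}$ and
  $\eval{u}_{F_0,\rho}\subseteq\eval{t}_{F_N,\rho}$.
\end{remark}

\begin{corollary}\label{cor:main}
  \Sot{} proves that no derivation whose axioms form a nice set ends in
  $\suc_0(\eps)=\suc_1(\eps)$. In particular, for every nice set \Ax,
  \[
    \Sot\vdash\Cons(\PETS(\Ax)).
  \]
\end{corollary}

\begin{proof}
  Suppose that $\D$ is such a derivation, with root $a$.
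  Theorem~\ref{thm:soundness} with $k=0$ gives
  \[
    \{0,5\}\ =\ \eval{\suc_0(\eps)}^0_a
    \ \subseteq\ \eval{\suc_1(\eps)}^{m_a}_a\ =\ \{1,5\},
  \]
  a contradiction.
\end{proof}

\end{document}
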